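\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On a Goodman--Goodman Theorem for Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1945, A.~W.~Goodman and R.~E.~Goodman conjectured that positive homothets of a convex body $K\subset\mathbb{R}^d$ with coefficients $\tau_1,\ldots,\tau_n$ fit in a translate of $\left(\sum\tau_i\right)K$ whenever no hyperplane separates them. This fails already for triangles. We show that, as far as volume is concerned, much more is true in high dimensions: the convex hull of such a family is no larger than the homothet with coefficient $\max\tau_i+O(d^{-1/5})\sum\tau_i$. For a non-separable family of arbitrary convex sets, we prove that the volume of the convex hull is at most $C^d$ times the sum of the mixed volumes of the members, each counted once. If the union is connected, this holds with $C=1$ and is sharp.
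\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{K}=\{K_1,\ldots,K_n\}$ be a family of non-empty compact convex sets in $\mathbb{R}^d$. In the terminology of Hadwiger~\cite{had}, $\mathcal{K}$ is \emph{non-separable} if no hyperplane misses all of its members and has members on both sides. The subject began with a question of Erd\H{o}s, settled in~\cite{gg}:

\begin{theorem}[A.~W.~Goodman, R.~E.~Goodman, 1945]
A non-separable family of Euclidean balls of radii $r_1,\ldots,r_n$ lies in a ball of radius $\sum r_i$.
\end{theorem}

The Goodmans expected the same for positive homothets of any convex body $K$. K.~Bezdek and Z.~L\'angi~\cite{bl} confirmed this for centrally symmetric $K$ and refuted it for triangles. Their example was recently improved by Y.~Lian, F.~Xue and Q.~Yuan~\cite{lxy}. For general $K$ there is the following bound~\cite{abg}:

\begin{theorem}[A.~Akopyan, A.~Balitskiy, M.~Grigorev, 2018]
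\label{thm:abg}
A non-separable family of positive homothets of a convex body $K\subset\mathbb{R}^d$ with coefficients $\tau_1,\ldots,\tau_n$ lies in a translate of $\frac{d+1}{2}\left(\sum\tau_i\right)K$.
\end{theorem}

The survey~\cite{survey} opens with two problems. The first asks, in particular, whether $\frac{d+1}{2}$ can be replaced by an absolute constant; we have not been able to decide this. The second asks, among other things, how large the volume of the convex hull of a non-separable family of translates can be. Here we study the volume for arbitrary convex sets.

Put $P=\conv\bigcup\mathcal{K}$ and $M=K_1+\ldots+K_n$. In every direction $P$ is at most as wide as $M$, so the Brunn--Minkowski and Rogers--Shephard inequalities give $\vol P\le 2^d\vol M$. We replace $\vol M$ by the sum of mixed volumes
\[
H(\mathcal{K})=\sum_{1\le i_1\le\ldots\le i_d\le n}V(K_{i_1},\ldots,K_{i_d}).
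\]
The volume of $M$ consists of the same terms taken with multinomial coefficients. Thus $H(\mathcal{K})\le\vol M$, and when the members are many and small, $H(\mathcal{K})$ is about $d!$ times smaller. Throughout, $C$ denotes positive absolute constants that may change from line to line, and $B$ is the Euclidean unit ball.

\begin{theorem}
\label{thm:main}
Every non-separable family $\mathcal{K}$ of compact convex sets in $\mathbb{R}^d$ satisfies
\[
\vol\conv\bigcup\mathcal{K}\le C^d\,H(\mathcal{K}).
\]
If $\bigcup\mathcal{K}$ is connected, the inequality holds with $C=1$.
\end{theorem}

For homothets we can say more.

\begin{theorem}
\label{thm:homothets}
Let $P$ be the convex hull of a non-separable family of positive homothets of a convex body $K\subset\mathbb{R}^d$ with coefficients $\tau_1,\ldots,\tau_n$. Put $\tau=\max\tau_i$ and $T=\sum\tau_i$. Then
\begin{enumerate}
\item[(a)] $P$ can be covered by $C^d$ translates of $\left(\tau+\frac{T}{d}\right)K$;
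\item[(b)] $\vol P\le\left(\tau+Cd^{-1/5}\,T\right)^d\vol K$.
\end{enumerate}
\end{theorem}

By (b), the inequality $\vol P\le\vol(TK)$ predicted by the Goodmans' conjecture is true for every $K$, except possibly when a single member carries more than a $1-Cd^{-1/5}$ fraction of $T$. In particular, it is true for all families of translates in all sufficiently high dimensions. Neither estimate depends on the asymmetry of $K$.

Here is the plan of the proof. Following~\cite{survey}, call a family \emph{successively non-separable} if, in a suitable order, each member after the first meets the convex hull of its predecessors. Families with connected union have this property, but general non-separable families do not. For successively non-separable families the bound $H(\mathcal{K})$ is a consequence of the monotonicity of mixed volumes in dimension $d+n-1$. Then we show that any non-separable family becomes successively non-separable after its members are translated by vectors from a very thin convex set. Translations do not change $H(\mathcal{K})$, and the thin set costs only the factor $C^d$.

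Section~\ref{sect:sns} treats successively non-separable families, and Section~\ref{sect:move} constructs the translations. In Section~\ref{sect:volume} the two are combined to prove Theorems~\ref{thm:main} and~\ref{thm:homothets}.

Section~\ref{sect:simplex} is about simplices. They give equality in the connected case of Theorem~\ref{thm:main}, and show that the order of $\tau+\frac{T}{d}$ in Theorem~\ref{thm:homothets} is optimal for any prescribed coefficients.

\section{A Rogers--Shephard-type result for successively non-separable families}
\label{sect:sns}

We use standard properties of mixed volumes~\cite[Chapter~5]{sch}. As usual, $L[k]$ means that $L$ is repeated $k$ times. For a multi-index $\alpha=(\alpha_1,\ldots,\alpha_n)$, write $\mathcal{K}[\alpha]$ for the list $K_1[\alpha_1],\ldots,K_n[\alpha_n]$, so that $H(\mathcal{K})=\sum_{|\alpha|=d}V(\mathcal{K}[\alpha])$.

For two bodies, the lifting used below goes back to Rogers and Shephard~\cite{rs}; see also~\cite{aefo}. Planar Dido-type inequalities for segments arranged in this successive way were studied by Siegel~\cite{siegel}.

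\begin{lemma}
\label{lem:sns}
Let $\mathcal{K}$ be successively non-separable and $Q=\conv\bigcup\mathcal{K}$. For every compact convex set $L$ and $0\le k\le d$,
\[
V(Q[k],L[d-k])\le\sum_{|\alpha|=k}V(\mathcal{K}[\alpha],L[d-k]).
\]
In particular, $\vol Q\le H(\mathcal{K})$.
\end{lemma}

\begin{proof}
We may assume $m=n-1\ge1$. Let $e_1=0$, let $e_2,\ldots,e_n$ be the standard basis of $\mathbb{R}^m$, and let $\lambda_1,\ldots,\lambda_n$ be the barycentric coordinates in the simplex $\Delta=\conv\{e_1,\ldots,e_n\}$. Consider the Cayley body
\[
W=\conv\bigcup_i\left(K_i\times\{e_i\}\right)\subset\mathbb{R}^d\times\mathbb{R}^m.
\]
Its section over $\lambda\in\Delta$ is $\sum\lambda_iK_i$, and its projection to $\mathbb{R}^d$ is $Q$. Identifying $L$ with $L\times\{0\}$, we have
\[
\vol_{d+m}(W+sL)=\int_\Delta\vol\left(\sum\lambda_iK_i+sL\right)d\lambda.
\]
Compare the coefficients of $s^{d-k}$, using $\int_\Delta\lambda^\alpha\,d\lambda=\frac{\alpha!}{(|\alpha|+m)!}$. This gives
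\[
\binom{d+m}{d-k}V(W[k+m],L[d-k])=\binom{d}{k}\frac{k!}{(k+m)!}\sum_{|\alpha|=k}V(\mathcal{K}[\alpha],L[d-k]),
\]
that is,
\begin{equation}
\label{eq:cayley}
V(W[k+m],L[d-k])=\frac{d!}{(d+m)!}\sum_{|\alpha|=k}V(\mathcal{K}[\alpha],L[d-k]).
\end{equation}

Number the members as in the definition. For each $i\ge2$, some point of $K_i$ belongs to a convex combination $\sum_{j<i}\mu_jK_j$. Hence $W$ contains a segment $S_i$ parallel to $\mathbb{R}^m$ whose endpoints differ by $e_i-\sum_{j<i}\mu_je_j$. These $m$ vectors form a triangular matrix with determinant $1$. By the projection formula for mixed volumes~\cite[Theorem~5.3.1]{sch} and by monotonicity,
\[
\frac{d!}{(d+m)!}\,V(Q[k],L[d-k])=V(W[k],S_2,\ldots,S_n,L[d-k])\le V(W[k+m],L[d-k]).
\]
It remains to apply~\eqref{eq:cayley}.
\end{proof}

We will need the following bounds for a slightly thickened hull.

\begin{corollary}
\label{cor:thick}
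Let $\mathcal{K}$ and $Q$ be as in Lemma~\ref{lem:sns}, and $M=\sum K_i$. Then
\begin{equation}
\label{eq:thick}
\vol\left(Q+\tfrac1dM\right)\le2^dH(\mathcal{K}).
\end{equation}
If the members are homothets of $K$, and $\tau$, $T$ are as in Theorem~\ref{thm:homothets}, then for all $s\ge0$ and $\eta>0$
\begin{equation}
\label{eq:thickhom}
\vol(Q+sK)\le e^{T/\eta}(\tau+\eta+s)^d\vol K.
\end{equation}
\end{corollary}

\begin{proof}
Since $\binom{d}{j}d^{-j}\le\frac1{j!}$, Lemma~\ref{lem:sns} with $L=M$ yields
\[
\vol\left(Q+\tfrac1dM\right)\le\sum_{j=0}^d\frac{1}{j!}V(Q[d-j],M[j])\le\sum_{|\alpha|+|\beta|=d}\frac{1}{\beta!}V(\mathcal{K}[\alpha+\beta]).
\]
A multi-index $\gamma$ with $|\gamma|=d$ has $\prod(\gamma_i+1)\le2^d$ representations as $\alpha+\beta$, which proves~\eqref{eq:thick}.

For homothets, put $h_k=\sum_{|\alpha|=k}\tau_1^{\alpha_1}\cdots\tau_n^{\alpha_n}$. Then
\[
\frac{h_k}{(\tau+\eta)^k}\le\sum_{l\ge0}\frac{h_l}{(\tau+\eta)^l}=\prod_i\left(1+\frac{\tau_i}{\tau+\eta-\tau_i}\right)\le e^{T/\eta}.
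\]
Lemma~\ref{lem:sns} with $L=K$ gives $\vol(Q+sK)\le\sum_k\binom dk h_ks^{d-k}\vol K$, and~\eqref{eq:thickhom} follows.
\end{proof}

\section{From non-separable to successively non-separable families}
\label{sect:move}

The result of this section involves neither the dimension nor the number of members.

\begin{theorem}
\label{thm:move}
Let $K_1,\ldots,K_n$ be a non-separable family of convex bodies and $D=\sum\diam K_i$. There are vectors $x_1,\ldots,x_n$ such that the family $\{K_i-x_i\}$ is successively non-separable and, for every positive integer $p$, the set $\conv\{x_1,\ldots,x_n\}$ can be covered by $C^p$ balls of radius $CDp^{-3/2}$.
\end{theorem}

We normalize $D=1$ and approximate $P=\conv\bigcup K_i$ with increasing precision. The next lemma makes one step. The point is that $P$ can stick out of a convex set in only a few essentially different directions, since each direction uses up members of its own.

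\begin{lemma}
\label{lem:step}
Let $t>0$, and let $G$ be a compact convex set with $P\subset G+tB$. Suppose $G$ contains at least one member, and contains all members of diameter greater than $t/50$. Then there is a set $Y\subset tB$ of at most $20/t$ vectors such that
\[
P\subset G+\conv(Y\cup\{0\})+0.95\,tB.
\]
\end{lemma}

\begin{proof}
Call $y\in P$ \emph{far} if its distance $\rho$ from $G$ exceeds $0.95t$. Write a far point as $y=g+\rho u$, where $g$ is the nearest point of $G$, and call the unit vector $u$ its \emph{direction}. Then $\langle u,y\rangle=h_G(u)+\rho$, where $h_G$ is the support function. Among the directions of far points, choose a maximal system $u_1,\ldots,u_N$ with pairwise angles greater than $60^\circ$, and put $Y=\{\frac t2u_1,\ldots,\frac t2u_N\}$.

If $y=g+\rho u$ is far, then $\langle u,u_j\rangle\ge\frac12$ for some $j$, by maximality. Since $\rho\le t$,
\[
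\left|\rho u-\tfrac t2u_j\right|^2\le\rho^2-\tfrac12\rho t+\tfrac14t^2\le\tfrac34t^2<(0.95t)^2.
\]
This proves the inclusion.

To estimate $N$, consider for each $j$ the hyperplanes
\[
\{x:\langle u_j,x\rangle=h_G(u_j)+s\},\qquad 0.9t\le s\le0.95t.
\]
Each has a far point on one side and a member lying in $G$ on the other, so it meets a member. Let $\mathcal{K}_j$ consist of the members met by at least one of these hyperplanes. Their projections to the direction $u_j$ cover a segment of length $t/20$, so their diameters sum to at least $t/20$.

The families $\mathcal{K}_j$ are pairwise disjoint. Indeed, fix a point in every member $K_i$ and write it as $g_i+r_i$, with $g_i\in G$ and $|r_i|\le t$. If $K_i\in\mathcal{K}_j$, then $K_i\not\subset G$, hence $\diam K_i\le t/50$ and
\[
\langle u_j,r_i\rangle\ge\langle u_j,g_i+r_i\rangle-h_G(u_j)\ge0.88t>\tfrac{\sqrt3}{2}|r_i|.
\]
So the angle between $r_i$ and $u_j$ is less than $30^\circ$, which is possible for at most one $j$. Therefore $Nt/20\le D=1$.
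\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
Put $t_k=0.95^k$. We assign the vectors $x_i$ in stages $k=0,1,\ldots$, calling a member \emph{placed} once its vector is assigned. At the beginning of stage $k$ we have a polytope $X_k\ni0$ with the following properties: the vectors assigned so far lie in $X_k$; the corresponding translates $K_i-x_i$ form a successively non-separable family, with convex hull $Q_k$; and
\[
P\subset Q_k+X_k+t_kB.
\]
To start, place $K_1$ with $x_1=0$ and take $X_0=\{0\}$. The projection of $P$ to any line is covered by the projections of the members, so $\diam P\le1$ and $P\subset K_1+B$.

At stage $k$, take each unplaced member $K_i$ of diameter greater than $t_k/50$; there are at most $50/t_k$ of them. Write one of its points as $q+x+r$, with $q\in Q_k$, $x\in X_k$, $|r|\le t_k$, and set $x_i=x+r$. Then $K_i-x_i$ contains $q$, so the enlarged family of translates is successively non-separable. Let $Q_{k+1}$ be its convex hull, and let $R_k$ be the convex hull of $0$ and the vectors $r$ just used.

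The set $G=Q_{k+1}+X_k+R_k$ contains $Q_k+X_k$ and all placed members in their original positions. So Lemma~\ref{lem:step} applies with $t=t_k$ and gives a set $Y$. Put
\[
R_k'=\conv(Y\cup\{0\}),\qquad X_{k+1}=X_k+R_k+R_k'.
\]
The required properties now hold for $k+1$. After finitely many stages all members are placed, and
\begin{equation}
\label{eq:sum}
\conv\{x_1,\ldots,x_n\}\subset\sum_k(R_k+R_k'),
\end{equation}
where each of $R_k$, $R_k'$ is the convex hull of at most $51/t_k$ points of $t_kB$.

We cover this sum by Maurey's averaging argument, as in the entropy estimates of~\cite{bp,ckp}. Let $R$ be the convex hull of $N$ points of $tB$. Any point of $R$ is the expectation of a random choice among them, and the average of $m$ independent choices is at mean square distance at most $t^2/m$ from it. Hence $R$ is covered by $\binom{N+m}{m}$ balls of radius $t/\sqrt m$. Recall that
\[
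\binom{N+m}{m}\le\min\left\{\left(e+\frac{em}{N}\right)^N,\ \left(e+\frac{eN}{m}\right)^m\right\},
\]
and both expressions increase with $N$ and $m$. For $R=R_k$ or $R=R_k'$, put $a=\frac1{pt_k}$, so that $N\le51ap$. There are three cases.
\begin{itemize}
\item If $a\le1$, take $m=\lceil p/a^4\rceil$. We get at most $(2e/a^5)^{51ap}$ balls of radius $ap^{-3/2}$.
\item If $1<a\le p$, take $m=\lceil p/a\rceil$. We get at most $(52ea^2)^{2p/a}$ balls of radius $a^{-1/2}p^{-3/2}$.
\item If $a>p$, a single ball of radius $t_k\le a^{-1/2}p^{-3/2}$ suffices.
\end{itemize}
As $k$ varies, $a$ runs through a geometric progression with ratio $20/19$. Consequently the radii sum to at most $Cp^{-3/2}$, and the logarithms of the numbers of balls sum to at most $Cp$. Adding the coverings of the summands in~\eqref{eq:sum} finishes the proof.
\end{proof}

\section{A Goodmans-type result for volume}
\label{sect:volume}

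Our main statements are affine invariant, so we are free to choose the Euclidean structure in Theorem~\ref{thm:move}. We choose it by a standard isotropic position argument; for the volume of the resulting zonotope compare~\cite{ball}.

\begin{lemma}
\label{lem:position}
Let $K_1,\ldots,K_n$ be convex bodies in $\mathbb{R}^d$. After a common volume-preserving linear map, the ball of radius $D/\sqrt d$, where $D=\sum\diam K_i$, can be covered by $C^d$ translates of $M=\sum K_i$.
\end{lemma}

\begin{proof}
Choose the map minimizing $D$. It exists because $\diam(gK_1)\to\infty$ as $g\to\infty$ in $\mathrm{SL}_d(\mathbb{R})$. Let $\delta_i=\diam K_i$, and let $U_i$ be the compact set of unit vectors $u$ with $\delta_iu\in K_i-K_i$. For a symmetric matrix $A$ of trace zero, the right derivative of $\sum\diam(e^{sA}K_i)$ at $s=0$ is
\[
\sum_i\delta_i\max_{u\in U_i}\langle Au,u\rangle\ge0.
\]
The compact convex set $\sum_i\delta_i\conv\{u\otimes u:u\in U_i\}$ consists of matrices of trace $D$. By the last inequality it cannot be strictly separated from $\frac DdI$, so it contains this matrix. Thus
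\[
\sum_jc_j\,u_j\otimes u_j=\frac DdI,\qquad c_j>0,
\]
where the terms split into $n$ groups, the $i$-th having $u_j\in U_i$ and total weight $\delta_i$.

A convex combination of chords of $K_i$ lies in $K_i$. Hence $M$ contains a translate of the zonotope $Z=\sum_j\frac{c_j}2[-u_j,u_j]$. By the Cauchy--Schwarz inequality, $Z\subset\frac{D}{2\sqrt d}B$. The determinant of $d$ unit vectors is at most $1$ in absolute value, so the Cauchy--Binet formula gives
\[
\vol Z=\sum_{j_1<\ldots<j_d}c_{j_1}\cdots c_{j_d}\left|\det(u_{j_1},\ldots,u_{j_d})\right|\ge\det\Big(\sum_jc_j\,u_j\otimes u_j\Big)=\left(\frac Dd\right)^d.
\]
Take a maximal packing of translates of $\frac12Z$ centered in $\frac{D}{\sqrt d}B$. They lie in $\frac{2D}{\sqrt d}B$, so there are at most $(4\sqrt d)^d\vol B\le C^d$ of them. The translates of $Z$ with the same centers cover $\frac{D}{\sqrt d}B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
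The connected case is contained in Lemma~\ref{lem:sns}. In general, adding a small ball to each member preserves non-separability, so by continuity we may assume that the members are convex bodies. Put them in the position of Lemma~\ref{lem:position} and take the vectors $x_i$ from Theorem~\ref{thm:move}. With $Q=\conv\bigcup(K_i-x_i)$ and $X=\conv\{x_1,\ldots,x_n\}$, we have
\begin{equation}
\label{eq:PQX}
P\subset Q+X.
\end{equation}
Taking $p=d$, we cover $X$ by $C^d$ balls of radius $CDd^{-3/2}$, hence by $C^d$ balls of radius $Dd^{-3/2}$, and hence by $C^d$ translates of $\frac1dM$. Therefore
\begin{equation}
\label{eq:cover}
P\ \text{is covered by $C^d$ translates of}\ Q+\tfrac1dM.
\end{equation}
Mixed volumes are translation invariant, so~\eqref{eq:thick} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homothets}]
(a) Put $\rho=\tau+\frac Td$. By~\eqref{eq:cover}, it is enough to cover $A=Q+\frac TdK$. The integral of $\vol(K\cap(x-K))$ over $x\in2K$ equals $(\vol K)^2$. So we may choose the origin in $K$ in such a way that $K_0=K\cap(-K)$ has volume at least $2^{-d}\vol K$.

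Take a maximal packing of translates of $\frac\rho2K_0$ centered in $A$. They lie in $Q+2\rho K$, whose volume is at most $e^d(3\rho)^d\vol K$ by~\eqref{eq:thickhom} with $\eta=\frac Td$. So there are at most $(12e)^d$ of them, and the translates of $\rho K_0\subset\rho K$ with the same centers cover $A$.

(b) Here we use another position. By John's theorem, we may assume $\frac1dB\subset K\subset B$, so that $D\le2T$. Apply Theorem~\ref{thm:move} with $p=\lceil d^{4/5}\rceil$, and define $Q$ and $X$ as before. Then $X$ is covered by $C^p$ translates of $sK$, where $s=CTd^{-1/5}$. By~\eqref{eq:PQX} and~\eqref{eq:thickhom} with $\eta=T/\sqrt d$,
\[
\left(\frac{\vol P}{\vol K}\right)^{1/d}\le C^{p/d}e^{1/\sqrt d}\left(\tau+\frac{T}{\sqrt d}+s\right).
\]
The factor before the last bracket is $1+O(d^{-1/5})$ and $\tau\le T$, which gives the claim.
\end{proof}

\begin{remark}
For segments of total length $\ell$ we have $H(\mathcal{K})=\frac1{d!}\vol M$. The mean width of $M$ is at most $\ell/\sqrt d$, so $\vol M\le(C\ell/d)^d$ by Urysohn's inequality. Thus Theorem~\ref{thm:main} gives a Dido-type inequality that needs no connectedness: finitely many segments meeting every hyperplane that meets a convex body $L$ have total length at least $\frac1Cd^2(\vol L)^{1/d}$. The $d$ segments from the origin to the standard basis vectors show that the order is optimal.
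\end{remark}

\section{Sharp examples with simplices}
\label{sect:simplex}

\begin{theorem}
Let $K\subset\mathbb{R}^d$ be a simplex, $\tau_1,\ldots,\tau_n>0$, $\tau=\max\tau_i$ and $T=\sum\tau_i$. There is a family of homothets of $K$ with these coefficients whose union is connected and whose convex hull has volume at least $3^{-d}\left(\tau+\frac Td\right)^d\vol K$. If $n\le d+1$, the family can be chosen so that this volume equals $H(\mathcal{K})$.
\end{theorem}

\begin{proof}
Let $K=\conv\{0,v_1,\ldots,v_d\}$. Distribute the coefficients among $d$ groups, always adding the next one to a group with the smallest sum. Every final sum is at least $\frac Td-\tau$. Starting from the origin, line up the homothets of the $j$-th group so that their edges parallel to $v_j$ follow one another along the ray of $v_j$. The union is connected, and its convex hull contains a homothet of $K$ with coefficient
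\[
\max\left\{\tau,\tfrac Td-\tau\right\}\ge\tfrac13\left(\tau+\tfrac Td\right).
\]

Now let $n\le d+1$. Identify $\mathbb{R}^d$ with the hyperplane $\sum x_j=0$ in $\mathbb{R}^{d+1}$, and take
\[
K_i=\{x:\ x_i\ge-\tau_i,\ \ x_j\ge0\ \text{for}\ j\ne i\},\qquad i=1,\ldots,n.
\]
These are homothets of one simplex with coefficients $\tau_i$, and all of them contain the origin. We use the notation from the proof of Lemma~\ref{lem:sns}. The set $\sum\lambda_iK_i$ is given by $x_j\ge-\lambda_j\tau_j$ for $j\le n$ and $x_j\ge0$ for $j>n$. Hence
\[
Q=\{x:\ \varphi(x)\le1,\ \ x_j\ge0\ \text{for}\ j>n\},\qquad\text{where}\quad\varphi(x)=\sum_{j\le n}\frac{\max\{-x_j,0\}}{\tau_j},
\]
and the section of $W$ over $x\in Q$ is a translate of $(1-\varphi(x))\Delta$. Since $\varphi$ is positively homogeneous,
\[
\vol_{d+m}W=\frac{\vol Q}{m!}\cdot d\int_0^1(1-s)^ms^{d-1}\,ds=\frac{d!}{(d+m)!}\vol Q.
\]
Comparing with~\eqref{eq:cayley} for $k=d$, we get $\vol Q=H(\mathcal{K})$.
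\end{proof}

\begin{remark}
One cannot take $C=1$ in Theorem~\ref{thm:main} for all non-separable families. The example of Bezdek and L\'angi~\cite{bl} consists of three translates of a triangle $K$, so $H(\mathcal{K})=6\vol K$, while its convex hull has area at least $\left(\frac{11}3+\frac5{\sqrt3}\right)\vol K>6.5\vol K$. We do not know whether the inequality $\vol\conv\bigcup\mathcal{K}\le\vol\sum K_i$ holds for every non-separable family in every dimension.
\end{remark}

\end{document}
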